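\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\LG}{\mathrm{LG}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\Dt}{\widetilde{D}}
\newcommand{\ra}{\rightarrow}

\begin{document}

\title{Mukai varieties and compactifications of affine space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Hirzebruch asked for the smooth compactifications of $\C^n$ with second Betti number one. We prove that a Fano fourfold of index two and genus $g$ of this kind exists if and only if $g$ is $8$, $9$ or $10$. This completes the list of the deformation families which occur in dimension four and index at least two. All of them have cohomology of Hodge--Tate type. We show that this property fails in dimension five, and that the Hodge structure of any smooth plane curve appears in a compactification of an affine space with second Betti number one.
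\end{abstract}

\section*{Introduction}

Problem 27 of Hirzebruch's list \cite{Hi} asks for the smooth compactifications of $\C^n$ with $b_2=1$. We only consider projective ones, which we call \emph{minimal}. They are Fano varieties \cite{Ko}. For $n\leq 2$ only projective space occurs, and the same is true in every dimension when the boundary is smooth \cite{LZ} (see also \cite{LP}). For $n=3$ the problem was solved by Furushima, Mukai, Nakayama, Peternell, Prokhorov and Schneider (see \cite{Fu} for references). The threefold is then $\PP^3$, a quadric, the quintic del Pezzo threefold or a prime Fano threefold of genus $12$.

In dimension four, projective space and the quadric account for the indices five and four, and Prokhorov proved that in index three only the quintic del Pezzo fourfold occurs \cite{Pr}. Fourfolds of index two, or Fano--Mukai fourfolds, form nine families, indexed by their genus $2\leq g\leq 10$. Prokhorov and Zaidenberg showed that those of genus $10$ contain $\C^4$ \cite{PZ3}. In genus $7$, $8$ and $9$ they had found members containing a cylinder, that is, an open subset of the form $Z\times\C$ \cite{PZ1,PZ2}. As far as we know, it has remained open whether these three families contain compactifications of $\C^4$.

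We decide this for every genus (Theorem \ref{theo:fourfolds}). The answer is positive in genus $8$ and $9$, where we write down the open subset explicitly (see \ref{sec:chart} and \ref{sec:nine}). It is negative in genus at most $6$, because the boundary cannot carry the middle cohomology of the fourfold (see \ref{sec:six}). In genus $7$ this obstruction disappears, but the answer is still negative. There we use the self-duality of the spinor tenfold to turn a compactification into a canonical curve made of twelve lines, and we show that no such curve exists (see \ref{sec:seven}).

The fourfolds of genus $8$ belong to a series of linear sections of Grassmannians of lines, which answers a second question. The minimal compactifications that we know of in the literature, in any dimension, are all of Hodge--Tate type, meaning that $h^{p,q}=0$ for $p\neq q$. One may ask whether this is forced. In \ref{sec:hodge} we give counterexamples in every dimension $n\geq 5$ congruent to $0$ or $1$ modulo $4$ (Theorem \ref{theo:hodge}). The first of them is the general Mukai fivefold of genus $8$ (see \ref{sec:fivefold}).

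Our examples carry an action of $\C^*$, and the affine space lies in an open Bia{\l}ynicki-Birula cell \cite{BB}. The automorphisms of general linear sections of the varieties we use were studied in \cite{PV} and \cite{DM}; in particular the action on the fivefold of genus $8$ is known from these papers. The relation between a linear section and the orthogonal section of the dual variety is that of Kuznetsov's homological projective duality \cite{Ku1,Ku2}, of which we only need elementary numerical versions. We do not solve Hirzebruch's problem in dimension four completely: we say nothing about index one, and we do not classify the boundaries.

\section{Linear sections of Grassmannians of lines}

We work over $\C$. A \emph{minimal compactification} of $\C^n$ is a pair $(X,D)$, where $X$ is a smooth projective variety with $b_2(X)=1$ and $D\subset X$ is a reduced hypersurface such that $X\setminus D$ is biholomorphic to $\C^n$. In our constructions the isomorphism will be algebraic. We denote by $\chi$ the topological Euler characteristic. The following facts are standard.

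\begin{prop}
\label{prop:basic}
Let $(X,D)$ be a minimal compactification of $\C^n$, with $n\geq 2$.
\begin{enumerate}
\item The restriction $\H^k(X,\Z)\ra\H^k(D,\Z)$ is bijective for $k\leq 2n-2$, and $\chi(X)-\chi(D)=1$.
\item $X$ is a Fano variety, $D$ is irreducible, and $\OO_X(1):=\OO_X(D)$ is the ample generator of $\mathrm{Pic}\,X$.
\end{enumerate}
\end{prop}

Indeed, the first item follows from $\H^k(X,D)=\H^k_c(\C^n)$, and for $k=2n-2$ it shows that $D$ is irreducible. The class of $D$ generates $\H^2(X,\Z)$ because $\H^2(\C^n,\Z)=0$. That $X$ is Fano is due to Kodaira \cite{Ko}.

\subsection{Determinantal systems of skew forms}
\label{sec:forms}

Let $A$ and $B$ be vector spaces of the same dimension $a\geq 3$, and let $V:=A\oplus B$. We regard a bilinear form $w\in A^*\otimes B^*$ as a skew form on $V$, by
\[
w(x+y,x'+y'):=w(x,y')-w(x',y)\qquad (x,x'\in A,\ y,y'\in B).
\]
Let $W\subset A^*\otimes B^*$ be a subspace of dimension $m\in\{3,4\}$, and set
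\begin{align*}
X_W&:=\left\{E\in\G(2,V)\mid w|_E=0 \text{ for all } w\in W\right\},\\
Y_W&:=\left\{[w]\in\PP(W)\mid \det w=0\right\},
\end{align*}
where the determinant is that of an $a\times a$ matrix. We call $W$ \emph{regular} if the scheme $Y_W$ is a smooth hypersurface.

A general $W$ is regular by Bertini's theorem, since the singular locus of the determinant has codimension $4$ in $A^*\otimes B^*$. Moreover every smooth plane curve of degree $a$ is of the form $Y_W$. More precisely, if $Y$ is such a curve and $L$ is a line bundle on $Y$ of degree $g(Y)-1$ without sections, then by \cite[Prop.~3.1]{Be} there is an exact sequence
\begin{equation}
\label{eq:dixon}
0\ra A\otimes\OO_{\PP^2}(-2)\ra B^*\otimes\OO_{\PP^2}(-1)\ra L\ra 0
\end{equation}
in which the determinant of the first map is an equation of $Y$.

\begin{lem}
\label{lem:smooth}
Assume that $W$ is regular.
\begin{enumerate}
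\item Every non-zero $w\in W$ has rank at least $a-1$ on $A\times B$.
\item $X_W$ is a transverse intersection of $m$ hyperplane sections of $\G(2,V)$. It is a Fano variety of dimension $n=4a-4-m$ and index $2a-m$, with $b_2=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $[w]\in Y_W$. The differential of $\det$ at $w$ is given by the adjugate matrix of $w$, and it does not vanish on $W$. So $w$ has rank $a-1$. Furthermore, if $x\in A$ and $y\in B$ span the two kernels of $w$, this differential is proportional to $w'\mapsto w'(x,y)$. Hence the plane $\langle x,y\rangle$, which is the kernel of $w$ on $V$, does not belong to $X_W$.

Now let $E=\langle v_1,v_2\rangle\in X_W$. The differential at $E$ of the equation $w$ is
\[
\mathrm{Hom}(E,V/E)\ni\phi\longmapsto w(\phi(v_1),v_2)+w(v_1,\phi(v_2)).
\]
It vanishes only if $E$ is contained in the kernel of $w$, which we have just excluded for $w\neq 0$. This proves transversality. Since $n\geq 4$, the other assertions follow from the Lefschetz theorem and adjunction.
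\end{proof}

\subsection{An affine chart}
\label{sec:chart}

Choose a decomposition $A=\C e_1\oplus\C e_2\oplus A'$, and let $D\subset X_W$ be the locus of planes meeting $A'\oplus B$ non-trivially. It is a hyperplane section.

\begin{prop}
\label{prop:chart}
If $W$ is regular, then $X_W\setminus D\cong\C^n$. So $(X_W,D)$ is a minimal compactification.
\end{prop}

\begin{proof}
A plane complementary to $A'\oplus B$ has a unique basis of the form
\[
(e_1+x_1+y_1,\ e_2+x_2+y_2),\qquad x_i\in A',\ y_i\in B.
\]
It belongs to $X_W$ if and only if
\[
w(e_1+x_1,y_2)-w(e_2+x_2,y_1)=0\quad\text{for all } w\in W.
\]
For fixed $(x_1,x_2)$, this says that $(y_1,y_2)$ is in the kernel of a linear map $B^2\ra W^*$. If this map were not surjective, a non-zero $w$ would contain the independent vectors $e_1+x_1$ and $e_2+x_2$ in its kernel on $A$, contrary to Lemma \ref{lem:smooth}. Therefore $X_W\setminus D$ is the total space of a vector bundle of rank $2a-m$ on $A'\times A'\cong\C^{2a-4}$. This bundle is trivial by the Quillen--Suslin theorem.
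\end{proof}

\subsection{The Hodge structure}
\label{sec:hodge}

The category of polarizable rational Hodge structures is semisimple. For an object $M$, we denote by $M_{\mathrm{tr}}$ the sum of its simple substructures which are not of the form $\Q(i)$. We compare $X_W$ and $Y_W$ by counting an incidence variety in two ways, as Borisov did for the Pfaffian--Grassmannian correspondence \cite{Bo}.

\begin{prop}
\label{prop:hodge}
If $W$ is regular, then
\[
\H^n(X_W,\Q)_{\mathrm{tr}}\cong\H^{m-2}(Y_W,\Q)_{\mathrm{tr}}(m+1-2a).
\]
\end{prop}

\begin{proof}
Let $R$ be the Grothendieck ring of polarizable rational Hodge structures and $\LL\in R$ the class of $\Q(-1)$. For a variety $Z$, let $e(Z)\in R$ be the alternating sum over $k$ of the weight-graded pieces of $\H^k_c(Z,\Q)$. This invariant is additive, and it is multiplicative in Zariski locally trivial fibrations. Consider
\[
I:=\left\{([w],v,v')\in\PP(W)\times V\times V\mid w(v,v')\neq 0\right\}.
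\]
The projection to $(v,v')$ is a $\C^{m-1}$-bundle over the variety of bases of the planes which are not in $X_W$. So
\[
e(I)=\LL^{m-1}(\LL^2-1)(\LL^2-\LL)\bigl(e(\G(2,V))-e(X_W)\bigr).
\]
The projection to $([w],v)$ is a bundle over the locus where $v\notin\ker w$, and its fibre is the complement of a hyperplane in $V$. The kernel of $w$ has dimension $2$ on $Y_W$ and is zero elsewhere. So
\[
e(I)=(\LL^{2a}-\LL^{2a-1})\bigl((\LL^{2a}-1)\,e(\PP(W))-(\LL^2-1)\,e(Y_W)\bigr).
\]
The quotient $R/\Z[\LL^{\pm1}]$ is a free $\Z[\LL^{\pm1}]$-module, with a basis given by the simple non-Tate structures up to twist. Comparing the two formulas in this quotient and cancelling common factors, we get
\[
e(X_W)\equiv\LL^{2a-1-m}\,e(Y_W).
\]
By the Lefschetz theorem, the cohomology of $X_W$ and of $Y_W$ is of Tate type outside the middle degree. As $n\equiv m-2\pmod 2$, the result follows.
\end{proof}

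Together with Proposition \ref{prop:chart}, this gives our first theorem.

\begin{theo}[Compactifications which are not of Hodge--Tate type]
\label{theo:hodge}\mbox{}
\begin{enumerate}
\item For every smooth plane curve $Y$ of degree $a\geq 3$, there is a minimal compactification $(X,D)$ of $\C^{4a-7}$ such that
\[
\H^{4a-7}(X,\Q)\cong\H^1(Y,\Q)(4-2a).
\]
In particular $b_{4a-7}(X)=(a-1)(a-2)$.
\item For every $a\geq 4$, there is a minimal compactification $(X,D)$ of $\C^{4a-8}$ such that
\[
h^{2a-3,2a-5}(X)=\binom{a-1}{3}.
\]
\end{enumerate}
\end{theo}

\begin{proof}
For the first item take $m=3$ and $Y_W=Y$; a Hodge structure of odd weight has no Tate summand. For the second take $m=4$ and $W$ general. Then $Y_W$ is a smooth surface of degree $a$ in $\PP^3$, whose geometric genus is $\binom{a-1}{3}$.
\end{proof}

\begin{rem}
A variety whose even quantum cohomology is generically semisimple is of Hodge--Tate type \cite{HMT}. So is a variety with a full exceptional collection, by additivity of Hochschild homology. Thus a minimal compactification of $\C^n$ need have neither property.
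\end{rem}

\subsection{The fivefolds of genus eight}
\label{sec:fivefold}

For $a=m=3$ our examples are dense in their deformation family.

\begin{prop}
The general linear section of codimension three of $\G(2,6)$ is a minimal compactification of $\C^5$, with $b_5=2$.
\end{prop}

\begin{proof}
Fix $V=\C^6$, and let $\mathcal{T}$ be the variety of triples $(A,B,W)$ with $V=A\oplus B$ and $W\subset A^*\otimes B^*$ regular, all three spaces being of dimension $3$. It is irreducible of dimension $18+18=36$, which is also the dimension of $\G(3,\bigwedge^2V^*)$. So it is enough to find a finite non-empty fibre of the map $(A,B,W)\mapsto W$.

Define $(A,B,W)$ by \eqref{eq:dixon}, with $Y$ a smooth cubic and $L$ of degree $0$ such that $L^2\not\cong\OO_Y$. The kernels of the forms $w$ give a rank two subbundle $K=K_A\oplus K_B$ of $V\otimes\OO_Y$. From \eqref{eq:dixon} and its dual we get
\[
K_B^*\cong L(1),\quad B^*=\H^0(K_B^*),\qquad K_A^*\cong L^{-1}(1),\quad A^*=\H^0(K_A^*).
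\]
The line bundles $K_A$ and $K_B$ have the same degree and are not isomorphic, so $K$ has only one decomposition into line bundles. Their fibres span $A$ and $B$ respectively. But $Y$ is the zero locus of the Pfaffian on $\PP(W)$, so $Y$ and $K$ depend only on $W\subset\bigwedge^2V^*$. Hence $W$ determines the unordered pair $\{A,B\}$.
\end{proof}

\section{Fourfolds of index two}

A \emph{Fano--Mukai fourfold} is a smooth projective fourfold $X$ whose Picard group is generated by an ample class $H$, with $-K_X=2H$. Its genus is defined by $H^4=2g-2$. The aim of this section is the following result.

\begin{theo}[Compactifications of $\C^4$ of index at least two]
\label{theo:fourfolds}
There exists a minimal compactification $(X,D)$ of $\C^4$ with $X$ a Fano--Mukai fourfold of genus $g$ if and only if $g\in\{8,9,10\}$.

Consequently, exactly six deformation families of Fano fourfolds of index at least two contain a minimal compactification of $\C^4$: those of $\PP^4$, the quadric, the quintic del Pezzo fourfold, and the Fano--Mukai fourfolds of degrees $14$, $16$ and $18$.
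\end{theo}

We recall the classification of Fano--Mukai fourfolds in \ref{sec:list}. We exclude $g\leq 6$ in \ref{sec:six} and $g=7$ in \ref{sec:seven}, and we construct the examples of genus $9$ in \ref{sec:nine}. The theorem is proved in \ref{sec:proof}.

\subsection{Mukai's list}
\label{sec:list}

By \cite{Mu} and \cite{Me}, the Fano--Mukai fourfolds are the following, all intersections being transverse.

\begin{center}
\begin{tabular}{c|l|c}
$g$ & $X$ & $h^{3,1}$\\ \hline
$2$ & double cover of $\PP^4$ branched along a sextic & $70$\\
$3$ & quartic in $\PP^5$, or double quadric branched along a quartic section & $21$\\
$4$ & intersection of a quadric and a cubic in $\PP^6$ & $8$\\
$5$ & intersection of three quadrics in $\PP^7$ & $3$\\
$6$ & Gushel--Mukai fourfold in $\PP^8$ & $1$\\
$7$ & section of the spinor tenfold by six hyperplanes & $0$\\
$8$ & section of $\G(2,6)$ by four hyperplanes & $0$\\
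$9$ & section of $\LG(3,6)$ by two hyperplanes & $0$\\
$10$ & hyperplane section of the adjoint variety of $\mathrm{G}_2$ & $0$
\end{tabular}
\end{center}

The system $|H|$ is always base point free, and it is very ample for $g\geq 4$. In the proof we only use the last column for $g\leq 6$. For the complete intersections in projective space, with normal bundle $N$, the normal and Euler sequences give $h^{3,1}=h^1(T_X(-2))=h^0(N(-2))$. Double quadrics are deformations of quartics. For $g=2$ the number $h^{3,1}$ is the dimension of the degree four part of the Jacobian ring of the sextic, and for $g=6$ we refer to \cite{DK}.

\subsection{Genus at most six}
\label{sec:six}

The next lemma is close to Ishii's theorem that Gorenstein Fano threefolds with isolated non-rational singularities are cones \cite{Is}. We give a direct proof, which does not assume the boundary to be normal.

\begin{lem}
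\label{lem:cone}
Let $(X,D)$ be a minimal compactification of $\C^4$, with $X$ a Fano--Mukai fourfold.
\begin{enumerate}
\item We have $h^{3,1}(X)\leq 1$.
\item If $h^{3,1}(X)=1$ and $H$ is very ample, then $D$ is a union of lines through one point.
\end{enumerate}
\end{lem}

\begin{proof}
By Proposition \ref{prop:basic}, $D$ is an integral member of $|H|$, so $\omega_D=\OO_D(-1)$. Let $\nu:\Dt\ra D$ be a projective resolution. Then $\nu_*\omega_{\Dt}=\II\otimes\omega_D$ for an ideal $\II\subset\OO_D$ which does not depend on $\nu$, namely the image of the adjoint ideal \cite[Prop.~9.3.48]{La}. Let $\Sigma\subset D$ be the subscheme defined by $\II$.

\begin{enumerate}
\item The maps from $\H^4(X,\Q)$ to $\H^4(D,\Q)$ and to $\H^4(\Dt,\Q)$ have the same kernel \cite[Prop.~8.2.7]{De}, which is zero by Proposition \ref{prop:basic}. Using Grauert--Riemenschneider vanishing we obtain
\[
h^{3,1}(X)\leq h^1(\Dt,\omega_{\Dt})=h^1(D,\II(-1)).
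\]
Kodaira vanishing on $X$ gives $\H^0(\OO_D(-1))=\H^1(\OO_D(-1))=0$, so the right-hand side equals $h^0(\OO_\Sigma(-1))$.

On the other hand $\H^1(D,\II)=\H^1(\Dt,\omega_{\Dt}\otimes\nu^*\OO(1))=0$ by Kawamata--Viehweg vanishing. So every section of $\OO_\Sigma$ is constant. Choose $s\in\H^0(\OO_X(1))$ which vanishes at no associated point of $\Sigma$. Multiplication by $s$ embeds $\H^0(\OO_\Sigma(-1))$ in $\H^0(\OO_\Sigma)$, whence $h^{3,1}(X)\leq 1$.

\item If equality holds, then $\Sigma$ is not empty and $1\in\H^0(\OO_\Sigma)$ is a multiple of $s$. So $\Sigma$ misses an ample divisor, and it is finite. As $h^0(\OO_\Sigma)=1$, the ideal $\II$ is the maximal ideal $\mm_p$ of a point $p$.

We may assume that $\mm_p\cdot\OO_{\Dt}=\OO_{\Dt}(-F)$ for a divisor $F$. The line bundle $\nu^*\OO(1)(-F)$ is globally generated, and it defines the projection of $D$ from $p$. Suppose that $D$ is not a union of lines through $p$. Then this projection is generically finite, so the line bundle is nef and big.

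Write $\nu_*\omega_{\Dt}(-F)=\JJ\otimes\omega_D$. The ideal $\JJ$ is contained in $\mm_p$ and is trivial outside $p$. By the Leray spectral sequence and Kawamata--Viehweg vanishing,
\[
\H^1(D,\JJ)\subset\H^1\bigl(\Dt,\omega_{\Dt}\otimes\nu^*\OO(1)(-F)\bigr)=0.
\]
So the constants surject onto $\OO_D/\JJ$, and $\JJ=\mm_p$.

Let $\eta$ be a generator of $\omega_D$ at $p$, seen as a rational form on $\Dt$. We have shown that for all $f\in\mm_p$, the form $f\eta$ is a section of $\omega_{\Dt}(-F)$ near $\nu^{-1}(p)$. These functions $f$ generate $\OO_{\Dt}(-F)$, so $\eta$ is regular near $\nu^{-1}(p)$. This means that $\II$ is trivial at $p$, a contradiction. \qedhere
\end{enumerate}
\end{proof}

\begin{prop}
\label{prop:six}
No Fano--Mukai fourfold of genus $g\leq 6$ is a compactification of $\C^4$.
\end{prop}

\begin{proof}
For $g\leq 5$ we have $h^{3,1}\geq 3$, and the first item of Lemma \ref{lem:cone} applies. For $g=6$, the second item shows that the boundary $D$ would lie in the embedded tangent space of $X\subset\PP^8$ at a point, which is a $\PP^4$. But only one hyperplane of $\PP^8$ contains $D$, since $h^0(\OO_X(H-D))=1$.
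\end{proof}

\subsection{Genus seven}
\label{sec:seven}

Let $\Delta$ be a half-spin representation of $\mathrm{Spin}_{10}$ and $S\subset\PP(\Delta)=\PP^{15}$ the spinor tenfold. We will use the following classical facts, for which we refer to \cite{Ku3}.
\begin{description}
\item[(S1)] $S$ has degree $12$, it is cut out by quadrics, and $\omega_S=\OO_S(-8)$. Its odd cohomology vanishes, and its even Betti numbers are $1,1,1,2,2,2,2,2,1,1,1$.
\item[(S2)] The lines of $S$ through a point $p$ form the Pl\"ucker variety $\G(2,5)\subset\PP(T_pS)=\PP^9$, of degree $5$.
\item[(S3)] The projective dual $S^\vee\subset\PP(\Delta^*)$ is the closed orbit of $\mathrm{Spin}_{10}$, and it is projectively equivalent to $S$.
\end{description}
For a subspace $W\subset\Delta^*$ we set
\[
S_W:=S\cap\PP(W^\perp),\qquad S^\vee_W:=S^\vee\cap\PP(W).
\]

\begin{lem}[Duality formula]
\label{lem:euler}
For every non-zero subspace $W\subset\Delta^*$,
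\[
\chi(S_W)=16-2\dim W+\chi(S^\vee_W).
\]
\end{lem}

\begin{proof}
For $[w]\in\PP(\Delta^*)$, let $c(w)$ be the Euler characteristic of the open subset $\{w\neq 0\}$ of $S$. If $[w]\in S^\vee$, then $w$ is a highest weight vector and this subset is an open Schubert cell. So $c(w)=1$.

Otherwise the hyperplane section is smooth of dimension $9$. As $S^\vee$ is not a hypersurface, a general pencil has no singular member, and there is no vanishing cohomology. By the Lefschetz theorem and Poincar\'e duality the section has Euler characteristic $2(1+1+1+2+2)=14$. Since $\chi(S)=16$, we get $c(w)=2$.

Now consider $\{(x,[w])\in S\times\PP(W)\mid w(x)\neq 0\}$. It is a bundle of affine spaces over $S\setminus S_W$, so its Euler characteristic is $16-\chi(S_W)$. Projecting to $\PP(W)$, we find that it is also $2\chi(\PP(W))-\chi(S^\vee_W)$.
\end{proof}

\begin{lem}
\label{lem:curve}
Let $W\subset W'\subset\Delta^*$ have dimensions $6$ and $7$, and assume that the intersection $S_W$ is transverse. Then $S^\vee_W$ consists of $12$ points, and $\Gamma:=S^\vee_{W'}$ is a reduced connected curve of degree $12$ and arithmetic genus $7$.
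\end{lem}

\begin{proof}
Suppose that $\PP(W)$ is not transverse to $S^\vee$ at $[w]$. Then some non-zero $x\in\Delta$ annihilates both $W$ and the affine tangent space of $S^\vee$ at $[w]$. By biduality, $[x]\in S$ and the hyperplane $w$ is tangent to $S$ at $[x]$. Since $[x]\in S_W$, this contradicts our assumption. So $S^\vee_W$ is a transverse intersection of dimension $0$, made of $12$ points.

The scheme $\Gamma$ is defined in $S^\vee$ by nine linear equations, and $S^\vee_W$ is a hyperplane section of it. Hence $\Gamma$ is a complete intersection curve in $S^\vee$. In particular it is connected and Cohen--Macaulay, it has degree $12$, and $\omega_\Gamma=\OO_\Gamma(1)$, which gives its genus. Each component meets $\PP(W)$, and $\Gamma$ is smooth at such a point. So $\Gamma$ is reduced.
\end{proof}

\begin{lem}
\label{lem:lines}
In the situation of Lemma \ref{lem:curve}, we have $\chi(\Gamma)\leq 12$.
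\end{lem}

\begin{proof}
If $\Gamma$ has $r$ components, then $\chi(\Gamma)=1-b_1(\Gamma)+r$ and $r\leq 12$. So we only have to exclude the case where $\chi(\Gamma)=13$ and $\Gamma$ is a union of twelve lines.

For a singular point $p$ of $\Gamma$, let $k_p$ be the number of lines through $p$ and $\delta_p$ the colength of $\OO_{\Gamma,p}$ in its normalization. Comparing $\Gamma$ with its normalization, for the topological and for the holomorphic Euler characteristic, we get
\begin{equation}
\label{eq:count}
\sum_p(k_p-1)=24-13=11,\qquad\sum_p\delta_p=12-(1-7)=18.
\end{equation}

Fix $p$, write $k=k_p$, and let $\Pi\subset\PP(T_pS^\vee)$ be the set of directions of the $k$ lines. These are all the lines of $S^\vee$ through $p$ which lie in $\PP(W')$. By \textbf{(S2)}, $\Pi$ is a finite intersection of $\G(2,5)$ with a linear space, so $k\leq 5$ by B\'ezout's inequality. Moreover no three points of $\Pi$ are collinear, because $\G(2,5)$ is cut out by quadrics and $\Pi$ is finite.

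Near $p$ the curve $\Gamma$ is the reduced cone over $\Pi$. If $h$ is the Hilbert function of $\Pi$, it follows that
\[
\delta_p=\sum_{j\geq 0}\bigl(k-h(j)\bigr).
\]
For $k=2$ this gives $\delta_p=1$. For $3\leq k\leq 5$ we have $h(0)=1$ and $h(1)\geq 3$. Also $h(j)=k$ for $j\geq 2$: given a point of $\Pi$, the others, at most four in number, lie on a union of two hyperplanes which miss it. So $\delta_p\leq 2k-4$.

In all cases $\delta_p\leq\frac32(k_p-1)$. With \eqref{eq:count} this gives $18\leq\frac{33}{2}$, which is absurd.
\end{proof}

\begin{prop}
\label{prop:seven}
Let $X$ be a Fano--Mukai fourfold of genus $7$ and $D\in|H|$. Then $\chi(X\setminus D)\geq 2$. In particular $X$ is not a compactification of $\C^4$.
\end{prop}

\begin{proof}
Write $X=S_W$ with $\dim W=6$. By the Koszul complex and Kodaira vanishing, $\Delta^*\ra\H^0(\OO_X(1))$ is surjective. So $D=S_{W'}$ for some $W'\supset W$ of dimension $7$. By the three lemmas above,
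\[
\chi(X)=16-12+12=16,\qquad\chi(D)=16-14+\chi(\Gamma)\leq 14.
\]
The last assertion follows from Proposition \ref{prop:basic}.
\end{proof}

\subsection{Genus nine}
\label{sec:nine}

The Lagrangian Grassmannian $\LG:=\LG(3,6)\subset\PP^{13}$ has dimension $6$, degree $16$ and index $4$. Its open Schubert cell $\Omega$ is the space of symmetric matrices
\[
M=\begin{pmatrix}P&u\\ u^{T}&s\end{pmatrix},
\]
where $P$ is symmetric of size $2$, $u\in\C^2$ and $s\in\C$. The linear forms on $\PP^{13}$ restrict on $\Omega$ to the linear combinations of $1$ and of the minors of $M$.

Let $\C^*$ act by $t\cdot(P,u,s)=(t^2P,tu,s)$. This action comes from a one-parameter subgroup of $\mathrm{Sp}_6$, whose weight decomposition $\C^6=V_{-1}\oplus V_0\oplus V_1$ has three summands of dimension $2$. A fixed Lagrangian is the sum of a line in $V_0$, a subspace $U\subset V_1$ and the annihilator of $U$ in $V_{-1}$. According to the dimension of $U$, the fixed locus therefore has three components,
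\[
F_-\cong\PP^1,\qquad F_0\cong\PP^1\times\PP^1,\qquad F_+\cong\PP^1,
\]
on which the Pl\"ucker vector has weights $-2$, $0$ and $2$. The locus $\{P=0,\ u=0\}$ is an open subset of one of the lines $F_\pm$.

The linear forms of weight zero are those of degree $2$ in $t$ on $\Omega$. They make up the six-dimensional space
\[
\Lambda=\left\{\ell(P)+\ell'(sP-uu^{T})\right\},
\]
where $\ell$ and $\ell'$ run over the linear forms on symmetric matrices of size $2$.

\begin{lem}
\label{lem:nine}
Two general forms $h_1,h_2\in\Lambda$ cut $\LG$ transversely.
\end{lem}

\begin{proof}
The set of common zeros of $h_1$ and $h_2$ at which their differentials are dependent is closed and $\C^*$-invariant. If it is not empty, it contains a fixed point. So we only have to look at the three fixed components.

The forms of non-zero weight vanish on $F_0$, so $\Lambda$ has no base point on $F_0$. By Bertini's theorem, the restrictions of $h_1$ and $h_2$ to $F_0$ already have independent differentials at their common zeros.

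All the forms in $\Lambda$ vanish on $F_-\cup F_+$. At $M=0$ the differential of $\ell(P)+\ell'(sP-uu^{T})$ is $\ell$, so the map from $\Lambda$ to the cotangent space has rank $3$. The group $\mathrm{Sp}(V_0)$ preserves $\Lambda$ and is transitive on each line $F_\pm$. An element of $\mathrm{Sp}_6$ which exchanges $V_1$ and $V_{-1}$ preserves $\Lambda$ and exchanges the two lines. Hence the rank is $3$ at every point of $F_-\cup F_+$. At a given point, the pairs $(h_1,h_2)$ with dependent differentials thus have codimension $2$ in $\Lambda^2$. Since $F_-\cup F_+$ is a curve, a general pair has independent differentials all along it.
\end{proof}

\begin{prop}
\label{prop:nine}
For general $h_1,h_2\in\Lambda$, the variety $X=\{h_1=h_2=0\}\subset\LG$ is a Fano--Mukai fourfold of genus $9$, and $X\cap\Omega\cong\C^4$.
\end{prop}

\begin{proof}
The first assertion follows from Lemma \ref{lem:nine}, the Lefschetz theorem and adjunction. Write $h_j=\ell_j(P)+\ell'_j(sP-uu^{T})$. The equations of $X\cap\Omega$ are
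\[
(\ell_j+s\ell'_j)(P)=\ell'_j(uu^{T}),\qquad j=1,2.
\]
The forms $\ell_j+s\ell'_j$ are the differentials of the $h_j$ at the point $(0,0,s)\in X$, so they are independent for every $s\in\C$. As $\C[s]$ is a principal ideal domain, they are the first two rows of a matrix in $\mathrm{GL}_3(\C[s])$. Applying this matrix to the entries of $P$, we get polynomial coordinates $(z_1,z_2,z_3,u,s)$ on $\Omega$ in which the equations become $z_j=\ell'_j(uu^{T})$ for $j=1,2$. So $(z_3,u,s)$ is an isomorphism from $X\cap\Omega$ to $\C^4$.
\end{proof}

\subsection{The list of families}
\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{theo:fourfolds}]
By Mukai's list we have $2\leq g\leq 10$, and Propositions \ref{prop:six} and \ref{prop:seven} exclude $g\leq 7$. Proposition \ref{prop:chart}, with $a=3$ and $m=4$, gives a compactification which is a transverse section of $\G(2,6)$ by four hyperplanes, hence of genus $8$. Proposition \ref{prop:nine} gives one of genus $9$. Every Fano--Mukai fourfold of genus $10$ is a compactification of $\C^4$ by \cite{PZ3}.

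A Fano fourfold of index five or four is $\PP^4$ or a quadric \cite{KO}, and both contain $\C^4$. In index three, the quintic del Pezzo fourfold is a compactification of $\C^4$, and it is the only minimal one \cite{Pr}.
\end{proof}

The six families of Theorem \ref{theo:fourfolds} are of Hodge--Tate type, as are all minimal compactifications of dimension at most three. So the fivefolds of Theorem \ref{theo:hodge} are counterexamples of the smallest possible dimension, unless there is one among the fourfolds of index one. We do not know whether a Fano fourfold with $b_2=1$ and index one can contain $\C^4$ at all.

\end{document}
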